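\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lemme}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rk}[The]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\tG}{\widetilde{\mathcal G}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\eps}{\varepsilon}
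\renewcommand{\phi}{\varphi}

\title{\normalsize\textbf{CRITERIA FOR BOUNDED SIGN CLUSTERS AND FOR THE SIGNED ISOMORPHISM THEOREM FOR GAUSSIAN FREE FIELDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drewitz, Pr\'evost and Rodriguez proved that the sign clusters of the Gaussian free field on the cable system of a transient graph are bounded if all unbounded connected sets have infinite capacity, and that boundedness implies the signed isomorphism with random interlacements. We replace their condition by a strictly weaker, nonlinear one, and we give necessary conditions for both conclusions. These results hold on every transient graph. On nonamenable graphs, with arbitrary weights, degrees and killing, the necessary and the sufficient conditions coincide. There, the sign clusters are bounded if and only if the branching random walk with mean matrix $\lambda_{x,y}/\sqrt{\lambda_x\lambda_y}$ dies out, and the isomorphism holds if and only if $\sqrt\lambda$ is not summable along almost every surviving random walk path. The criteria are also sharp on $\Z^d$ with weights of order $|x|^{-\beta}$, $0\le\beta<d-2$. Both conclusions hold there exactly when $\beta\le4$, while the capacity condition fails for all $\beta>1$.
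\end{abstract}

\section{Introduction}

This article concerns the Gaussian free field $\phi$ on the cable system $\tG$ of a transient weighted graph $\G$. The main theorem of \cite{DPR} sorts several basic properties of $\phi$ into two classes of equivalent statements. The first contains the boundedness of the sign clusters. The second contains an explicit law for their capacity, and a signed isomorphism with random interlacements. A condition on the graph, \eqref{Cap} below, implies both and is necessary for neither. Our aim is to decide from the weights of $\G$ when each class holds. Theorem~\ref{T:main} gives sufficient and necessary conditions on every transient graph, and a complete answer on nonamenable graphs.

\bigskip
We begin with the framework, which is that of \cite{DPR}. Let $\G=(G,\lambda,\kappa)$ be a connected, locally finite, transient graph with symmetric weights $\lambda_{x,y}\ge0$ and killing measure $\kappa_x\in[0,\infty)$. (Infinite killing is reduced to this case in \cite[Section~2.2]{DPR}.) Set
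\[
\lambda_x=\kappa_x+\sum_y\lambda_{x,y},\qquad \sP f(x)=\frac1{\lambda_x}\sum_y\lambda_{x,y}f(y).
\]
Under $P_x$, let $X$ be the diffusion on $\tG$, let $(Z_n)_{n\geq0}$ be the induced discrete-time walk on $G$, which has transition operator $\sP$, and let $\cS$ be the event that it is never killed. We call $\G$ \emph{nonamenable} if $\sP$ has norm less than $1$ on $\ell^2(G,\lambda)$. Under $\P$, the field $(\phi_x)_{x\in\tG}$ is continuous, centered and Gaussian, and its covariance is the Green function $g$ of $X$. We write $\cC_o$ for the component of $o\in\tG$ in $\{\phi\ne0\}$, and $o\leftrightarrow A$ if $\cC_o\cap A\neq\varnothing$. Consider the conditions
\begin{align}
&\capa(A)=\infty\text{ for every infinite connected }A\subset G;\tag{Cap}\label{Cap}\\
&\text{$\P$-a.s., $\cC_o\cap G$ is finite for every }o\in G;\tag{Sign}\label{Sign}\\
&\E\big[e^{-u\,\capa(\overline{\cC_o})}\big]=\P\big(|\phi_o|\ge\sqrt{2u}\big)\text{ for all }u\ge0,\ o\in\tG.\tag{$\mathrm{Law}_0$}\label{Law}
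\end{align}
These are the conditions with the same names in \cite{DPR}, by symmetry of $\phi$ and Lemmas~3.4 and~4.1 there. Let $\ell_{\cdot,u}$ be the local times of independent random interlacements at level $u$. Condition (Isom) asks that, for each $u>0$, the field equal to $(\phi^2+2\ell_{\cdot,u})^{1/2}$ on the closure of the union of the sign clusters meeting $\{\ell_{\cdot,u}>0\}$, and to $\phi$ elsewhere, has the law of $\phi+\sqrt{2u}$. Finally, $\widetilde h_*$ denotes the critical height for percolation of $\{\phi\ge h\}$. By \cite[Theorem~1.1]{DPR}, $\capa(\overline{\cC_o})$ is a.s.\ finite, and
\begin{equation}\label{eq:DPR}
\eqref{Cap}\Longrightarrow\eqref{Sign}\Longrightarrow\eqref{Law},\qquad
\eqref{Sign}\Longleftrightarrow\widetilde h_*\le0,\qquad
\eqref{Law}\Longleftrightarrow\text{(Isom)}.
\end{equation}

Our necessary conditions are simple to state. Let
\[
J(x,y)=\frac{\lambda_{x,y}}{\sqrt{\lambda_x\lambda_y}},\qquad x,y\in G.
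\]
By \emph{the branching random walk} on $\G$ we mean the following process. A particle at $x$ has a number of children which is geometric on $\{0,1,\dots\}$ with mean $\sum_yJ(x,y)$, and they are placed independently, with probabilities proportional to $J(x,\cdot)$. The conditions are
\begin{align}
&\text{from any starting point, the branching random walk dies out a.s.;}\tag{Ext}\label{Ext}\\
&\textstyle\text{for all $x\in G$, }\ \sum_{n\ge0}\sqrt{\lambda_{Z_n}}=\infty\quad P_x\text{-a.s.\ on }\cS.\tag{Div}\label{Div}
\end{align}

The sufficient conditions need some notation. For non-negative functions write $\langle f,f'\rangle=\sum_xf(x)f'(x)$, $gf=\sum_yg(\cdot,y)f(y)$ and $\|f\|=\langle f,gf\rangle^{1/2}\in[0,\infty]$. A \emph{cover} is a countable family of functions $k_i:G\to[0,\infty)$ such that
\begin{equation}\label{eq:cover}
\|f\|^2\le\sum_i\langle f,k_i\rangle^2\quad\text{for all finitely supported }f:G\to[0,\infty).
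\end{equation}
A Hardy inequality gives a cover by multiples of point masses, and a pointwise bound on $g$ gives one by multiples of indicators of balls. We call $v:G\to[0,\infty)$ \emph{admissible} if there are a cover and a function $V:G\to[0,\infty)$ such that, everywhere on $G$,
\begin{equation}\label{eq:adm}
\lambda(\sP v-v)\le Vv\qquad\text{and}\qquad\psi_V\stackrel{\text{def.}}{=}\sum_i\big(1\wedge\|Vk_i\|\big)k_i\le v.
\end{equation}
Non-negative superharmonic functions are admissible: take $V=0$ and the one-element cover $k(x)=g(x,x)^{1/2}$. The point of \eqref{eq:adm} is that $v$ may also be subharmonic, by an amount roughly quadratic in $v$. Let $\cE(w)=\langle w,\lambda(w-\sP w)\rangle$ be the Dirichlet energy. For finite $A\subset G$ put
\[
\capa_v(A)=\inf\{\cE(w):\ w\text{ finitely supported, }w\ge v\text{ on }A\},
\]
and for infinite $A$ take the supremum over finite subsets. Thus $\capa_1=\capa$ and $\capa_v(\{x\})=v(x)^2/g(x,x)$. The sufficient conditions are
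\begin{align}
&\begin{array}{l}\text{for all $o\in G$ and $\eps>0$ there is an admissible $v$ with $v(o)\le\eps$}\\ \text{and $\capa_v(A)\ge1$ for every infinite connected $A\subset G$;}\end{array}\tag{$\mathrm{Cap}^*$}\label{Cap*}\\
&\begin{array}{l}\text{there are a cover and $V:G\to[0,\infty)$ with $\sum_i\|Vk_i\|k_i\le1$ and,}\\ \text{for all $x\in G$, $\ \sum_{n\geq 0}V(Z_n)/\lambda_{Z_n}=\infty\ $ $P_x$-a.s.\ on $\cS$.}\end{array}\tag{$\mathrm{Div}^*$}\label{Div*}
\end{align}

\begin{The}\label{T:main}
For every transient weighted graph $\G$, the following hold.
\begin{enumerate}[label={\arabic*)}]
\item $\eqref{Cap}\Longrightarrow\eqref{Cap*}\Longrightarrow\eqref{Sign}\Longrightarrow\eqref{Ext}$.
\item $\eqref{Div*}\Longrightarrow\eqref{Law}\Longrightarrow\eqref{Div}$.
\item If $\G$ is nonamenable, then
\begin{gather*}
\widetilde h_*\le0\Longleftrightarrow\eqref{Sign}\Longleftrightarrow\eqref{Cap*}\Longleftrightarrow\eqref{Ext},\\
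\textnormal{(Isom)}\Longleftrightarrow\eqref{Law}\Longleftrightarrow\eqref{Div*}\Longleftrightarrow\eqref{Div}.
\end{gather*}
\end{enumerate}
\end{The}

Behind the first line of 3) is a quantitative statement, Theorem~\ref{T:nonam}: on a nonamenable graph, the sign cluster and the branching random walk hit \emph{every} set of vertices with comparable probabilities. Items 1) and 2) can also be sharp on amenable graphs, as the following consequence shows.

\begin{Cor}[Weighted lattices]\label{C:lattice}
Let $d\ge3$ and $0\le\beta<d-2$. Give the nearest-neighbor edges of $\Z^d$ the weights $\lambda_{x,y}=(1+|x|+|y|)^{-\beta}$, and let $\kappa\equiv0$. Then each of \eqref{Cap*}, \eqref{Sign}, \eqref{Law} and \textnormal{(Isom)} holds if and only if $\beta\le4$, whereas \eqref{Cap} fails for all $\beta>1$.
\end{Cor}

In particular \eqref{Cap*} is strictly weaker than \eqref{Cap}. Moreover, graphs violating \eqref{Law}, whose existence is left open in \cite{DPR}, can be found among weighted lattices in each dimension $d\ge7$.

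Let us compare with earlier work on these questions.
\begin{itemize}
\item Before \cite{DPR}, property \eqref{Sign} was known on $\Z^d$ \cite{Lu} and on certain trees \cite{Sz,AS}, among other examples, all satisfying \eqref{Cap}. The identity (Isom) originates in \cite{Sz}.
\item Pr\'evost \cite{Pr} showed that it suffices to have \eqref{Cap} for a Doob transform of $\G$. This corresponds to harmonic $v$ in \eqref{Cap*}. He also found trees with geometric weights on which \eqref{Sign} fails.
\item M\"onch \cite{Mo} expressed the critical intensity of the cable loop soup on a tree with no killing and proper cable metric through a dimension of its boundary. This decides \eqref{Sign} on such trees when that dimension differs from one. Theorem~\ref{T:main},3) needs no tree structure and has no undecided boundary case.
\end{itemize}

We now comment on the proofs. For the sufficient conditions we add to $\G$ a killing measure proportional to $V$. This makes $v$ superharmonic, so that $\capa_v$ of the massive cluster can be bounded, and it remains to estimate how much the law of the cluster has changed. The idea of comparing with a massive field through an information distance appears in the work of Rodriguez, Shi and Zhang \cite{RSZ} on one-arm probabilities, which follows Dewan and Muirhead \cite{DM}. The comparison in \cite{RSZ} is for a constant killing rate and elliptic weights, and it is applied to graphs with bounded Green function, where \eqref{Cap} holds. We need an arbitrary $V$ on an arbitrary graph. The tool for this is an exact formula for the Hellinger distance between the two cluster laws, see \eqref{eq:hellinger}. A cover reduces it to one-dimensional quantities, which are controlled by the Gaussian martingale identities underlying \cite{LW2,DW,DPR2}.

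For the necessary conditions we compute the Laplacian of $x\mapsto\E[|\phi_x|1_{x\leftrightarrow A}]$ exactly, see \eqref{eq:laplacian}. This function turns out to be a supersolution of the semilinear equation of the branching random walk. The use of such equations is classical for spatial branching processes \cite{LG}, and the model for Theorem~\ref{T:nonam} is Lyons' two-sided estimate for percolation on trees \cite{Ly}.

\medskip
Section~\ref{s:prelim} collects the standard facts that we use. Section~\ref{s:results} states the detailed results and derives Theorem~\ref{T:main} from them. Section~\ref{s:prep} contains the comparison with massive fields and a reformulation of \eqref{Law}. The sufficient and the necessary conditions are proved in Sections~\ref{s:suff} and~\ref{s:nec}, and Corollary~\ref{C:lattice} in the Appendix.

\section{Preliminaries and useful results}\label{s:prelim}

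Throughout, $(U_n)$ is an increasing sequence of finite connected sets exhausting $G$. We often use that $\lambda_xg(x,x)\ge1$.

\subsection{The free field and the loop soup}
By \cite{Lu}, see also \cite[Section~4]{DPR}, we may realize $\phi^2/2$ as the occupation field of the Poisson soup of loops on $\tG$ at intensity $1/2$. The sign clusters are then the clusters of loops, and their signs are independent and uniform. We need three consequences.

First, fix $o\in\tG$, and write $\cC=\cC_o$, $O=\tG\setminus\overline\cC$ and $\cF=\cF_o=\sigma(\phi1_{\cC})$. One discovers $\cC$, bounded or not, by revealing the loops through $o$, then the loops meeting those, and so on. The remaining loops form a soup in $O$. Hence
\begin{equation}\label{eq:markov}
\text{given $\cF$, the field $\phi-\phi1_{\cC}$ is centered Gaussian with covariance $g_O$,}
\end{equation}
where $g_O$ is the Green function of $X$ killed on leaving $O$.

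Second, let $\G_n$ be the finite graph on $U_n$ obtained by turning the edges that leave $U_n$ into killing, so that $\lambda_x$ is unchanged. The loops avoiding $G\setminus U_n$ realize the values of $|\phi|$ at the vertices of $\G_n$ and the connections between these vertices. Since loops are compact,
\begin{equation}\label{eq:approx}
\text{for $x\in G$, $|\phi_x|$ and $\cC_x\cap G$ are the increasing limits of their analogues on $\G_n$.}
\end{equation}

Third, for $x\in G$ and $A\subset G$,
\begin{equation}\label{eq:sizebias}
\E\big[|\phi_x|1_{x\leftrightarrow A}\big]\le\sqrt{3g(x,x)}\;\P(x\leftrightarrow A).
\end{equation}
This is clear if $x\in A$. Otherwise, given $\phi_x^2=t$, the excursions from $x$ of the loops through $x$ form a Poisson process with intensity proportional to $t$, independent of the other loops; see e.g.\ \cite[Section~1]{We}. Thus $h(t)=\P(x\leftrightarrow A\,|\,\phi_x^2=t)$ is a mixture of functions $1-e^{-st}$, $s\geq0$, and $h(t)/t$ is non-increasing. So $t$ and $h(t)/t$ are negatively correlated under the size-biased law of $\phi_x^2$, which reads $\E[\phi_x^21_{x\leftrightarrow A}]\le3g(x,x)\P(x\leftrightarrow A)$. The Cauchy--Schwarz inequality gives \eqref{eq:sizebias}.

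\subsection{Adding a mass}
For $W:G\to[0,\infty)$, let $g^W$ and $g^W_O$ be the Green functions of $X$ killed in addition at rate $W(x)$ per unit of local time at each $x\in G$. Then $g^WW\le1$, as this is the probability of being killed by $W$. For $x\in G$ and $f:G\to[0,\infty)$,
\begin{equation}\label{eq:FK}
g^Wf(x)=\sum_{k\ge0}E_x\Big[\frac{f(Z_k)}{\lambda_{Z_k}}\prod_{j\le k}\Big(1+\frac{W(Z_j)}{\lambda_{Z_j}}\Big)^{-1}\Big],
\end{equation}
where terms after the killing time vanish. In particular $g^W(x,x)\ge(\lambda_x+W(x))^{-1}$. For finitely supported $W$, let $\P^W$ be the probability with density proportional to $\exp(-\frac12\langle W,\phi^2\rangle)$ with respect to $\P$. Under $\P^W$ the field is centered Gaussian with covariance $g^W$, and \eqref{eq:markov} holds with $g_O^W$ in place of $g_O$.

Killing at one more point $z$ lowers a Green function $g'$ by $g'(\cdot,z)g'(z,\cdot)/g'(z,z)$. Apply this successively along a dense sequence in $\cC$. As $X$ enters $\cC$ immediately upon hitting $\overline\cC$, we obtain
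\begin{equation}\label{eq:rankone}
(g^W-g_O^W)(x,y)=\sum_jr_j(x)r_j(y)\quad\text{for some functions }r_j\ge0.
\end{equation}

\subsection{The branching random walk}
For $A\subset G$, let $\vartheta_A(x)$ be the probability that the branching random walk started from one particle at $x$ ever visits $A$. Conditioning on the first generation gives
\begin{equation}\label{eq:brw}
\vartheta_A=1\text{ on }A,\qquad\vartheta_A=\frac{J\vartheta_A}{1+J\vartheta_A}\text{ on }G\setminus A.
\end{equation}
By induction on the number of generations, $\vartheta_A$ lies below every non-negative function that satisfies \eqref{eq:brw} with $\ge$ in place of both equalities. Note also that
\begin{equation}\label{eq:conj}
J(\sqrt\lambda\,u)=\sqrt\lambda\,\sP u.
\end{equation}
The mean total number of particles at $y$ is $\sum_nJ^n(x,y)=\sqrt{\lambda_x\lambda_y}\,g(x,y)<\infty$. Hence, up to a null set, the process survives if and only if it leaves every finite set, and
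\begin{equation}\label{eq:ext}
\eqref{Ext}\Longleftrightarrow\lim_n\vartheta_{G\setminus U_n}(x)=0\text{ for all }x\in G.
\end{equation}

\section{Main results}\label{s:results}

Our first result gives the sufficient conditions. For small constant $v$, its first item recovers the a.s.\ finiteness of $\capa(\cC_o\cap G)$ from \cite{DPR}.

\begin{The}\label{T:suff}
Let $\G$ be any transient weighted graph.
\begin{enumerate}[label={\arabic*)}]
\item For every admissible $v$ and every $o\in G$,
\begin{equation}\label{eq:upper}
\E\big[1\wedge\capa_v(\cC_o\cap G)\big]\le81\sqrt{\lambda_o}\,v(o).
\end{equation}
\item \eqref{Div*} implies \eqref{Law}.
\end{enumerate}
\end{The}

The second result goes in the opposite direction.

\begin{The}\label{T:nec}
Let $\G$ be any transient weighted graph.
\begin{enumerate}[label={\arabic*)}]
\item For all $A\subset G$ and $o\in G$,
\begin{equation}\label{eq:lower}
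\vartheta_A(o)\le\sqrt{5\lambda_og(o,o)}\;\P(o\leftrightarrow A).
\end{equation}
\item \eqref{Law} implies \eqref{Div}.
\end{enumerate}
\end{The}

With a spectral gap, the two theorems match.

\begin{The}\label{T:nonam}
Suppose that $\sP$ has norm $1-\delta<1$ on $\ell^2(G,\lambda)$. Then for all $A\subset G$ and $o\in G$,
\begin{equation}\label{eq:twosided}
\sqrt{\delta/5}\;\vartheta_A(o)\le\P(o\leftrightarrow A)\le162\,\delta^{-3/2}\,\vartheta_A(o).
\end{equation}
Moreover, \eqref{Ext} implies \eqref{Cap*}, and \eqref{Div} implies \eqref{Div*}.
\end{The}

\begin{proof}[Proof, assuming Theorems~\ref{T:suff} and~\ref{T:nec}]
Since $gf=\sum_n\sP^n(f/\lambda)$, we have $\|f\|^2\le\sum_xf(x)^2/(\delta\lambda_x)$. So $\lambda_xg(x,x)\le1/\delta$, and the lower bound in \eqref{eq:twosided} follows from \eqref{eq:lower}. Furthermore, the functions $k_x=(\delta\lambda_x)^{-1/2}1_{\{x\}}$, $x\in G$, form a cover, and
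\begin{equation}\label{eq:pointcover}
\|Vk_x\|\le V(x)/(\delta\lambda_x)\quad\text{for every }V\geq0.
\end{equation}
The choice $V=(\delta\lambda)^{3/2}$ shows that \eqref{Div} implies \eqref{Div*}.

Now let $\vartheta=\vartheta_A$, and take $V=\lambda J\vartheta$ and $v=2\delta^{-3/2}\vartheta/\sqrt\lambda$. By \eqref{eq:brw}, $\vartheta\ge J\vartheta/(1+J\vartheta)$ on all of $G$. This means $J\vartheta-\vartheta\le\vartheta J\vartheta$, which by \eqref{eq:conj} is the first inequality in \eqref{eq:adm}. It also gives $1\wedge J\vartheta\le2\vartheta$, so that by \eqref{eq:pointcover}
\[
\psi_V\le(\delta\lambda)^{-1/2}\big(1\wedge\delta^{-1}J\vartheta\big)\le v.
\]
Thus $v$ is admissible. For $x\in A$ we have $\capa_v(\{x\})\ge\delta\lambda_xv(x)^2\ge1$. Hence \eqref{eq:upper} yields the upper bound in \eqref{eq:twosided}. Under \eqref{Ext}, the functions $v$ associated with $A=G\setminus U_n$ verify \eqref{Cap*}, by \eqref{eq:ext}.
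\end{proof}

\begin{Rk}\label{R:main}
\begin{enumerate}[label={\arabic*)}]
\item The survival probability of the branching random walk is the largest non-negative solution of $\vartheta=J\vartheta/(1+J\vartheta)$. By \eqref{eq:conj}, condition \eqref{Ext} is therefore a Liouville property: the equation $\sP u-u=\sqrt\lambda\,u\,\sP u$ has no non-negative solution other than $0$.

\item The implication $\eqref{Sign}\Rightarrow\eqref{Law}$ in \eqref{eq:DPR} cannot be reversed, even on nonamenable trees with no killing. Let $\alpha_0=4$ and $\alpha_1=\dots=\alpha_{100}=1/100$, so that $\sum_i\alpha_i=5$. On the tree of words $i_1\dots i_n$ in $\{0,\dots,100\}$, give the edge from such a word to its parent the weight $\alpha_{i_1}\cdots\alpha_{i_n}$. The function $h$ equal to $5^{-n/2}$ on generation $n$ satisfies $\sP h\le(\sqrt5/3)h$, so the tree is nonamenable by the Schur test. A particle away from the root has on average $\sum_i\sqrt{\alpha_i}/6=2$ children in the next generation of the tree, so \eqref{Ext} fails. On the other hand, the branches above a vertex are copies of one network, scaled by the factors $\alpha_i$. The walk thus visits all vertices of a ray whose letters are i.i.d.\ with law $(\alpha_i/5)_i$. As $\sum_i\alpha_i\log\alpha_i=\log(256/100)>0$, the weights tend to infinity along this ray, and \eqref{Div} holds.

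\item Some hypothesis is needed in Theorem~\ref{T:main},3). Take a lattice from Corollary~\ref{C:lattice} with $\beta>4$, and subdivide its edges until all weights are at least $1$. The cable system only gains dangling half-lines, so \eqref{Sign} and \eqref{Law} still fail, cf.\ \cite[Section~2.3]{DPR}. But \eqref{Div} now holds. So does \eqref{Ext}, because a solution $u$ as in 1) satisfies $u\le1$ and $u+u^2\le\sP u$, which forces $\sup u=0$. We leave open whether \eqref{Cap*} is necessary for \eqref{Sign} on all amenable graphs.
\end{enumerate}
\end{Rk}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Constants are admissible and $\capa_\eps=\eps^2\capa$, so \eqref{Cap} implies \eqref{Cap*}. Under \eqref{Cap*}, the bound \eqref{eq:upper} shows that $\cC_o\cap G$ is infinite with probability at most $81\sqrt{\lambda_o}\,\eps$ for every $\eps>0$, which is \eqref{Sign}. Under \eqref{Sign} we have $\P(o\leftrightarrow G\setminus U_n)\to0$, and \eqref{Ext} follows from \eqref{eq:lower} and \eqref{eq:ext}. This proves 1). Item 2) consists of the second items of Theorems~\ref{T:suff} and~\ref{T:nec}. Item 3) follows from 1), 2), Theorem~\ref{T:nonam} and \eqref{eq:DPR}.
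\end{proof}

\section{Some preparation}\label{s:prep}

In this section $o\in\tG$ is arbitrary, and $W:G\to[0,\infty)$ has finite support. For finitely supported $f:\tG\to[0,\infty)$, define the $\cF$-measurable variables
\[
M(f)=M_o(f)=\langle f,|\phi|1_{\cC}\rangle,\qquad T^W(f)=\langle f,(g^W-g_O^W)f\rangle.
\]
They are the terminal value and the quadratic variation of an exploration martingale as in \cite{LW2,DW}. The next lemma records what we need about them.

\begin{Lemme}\label{L:onedim}
Let $m=g^Wf(o)/\sqrt{g^W(o,o)}$. Then, for all $a\geq0$,
\begin{gather}
\E^W\big[|\phi_o|M(f)\big]=g^Wf(o),\qquad\E^W[M(f)]\le m,\label{eq:mean}\\
\E^W\big[e^{-aM(f)-a^2T^W(f)/2}\big]=\P^W\big(|\phi_o|\ge a\,g^Wf(o)\big),\label{eq:CM}\\
\E^W\big[1\wedge T^W(f)\big]\le2m\,(1\wedge\|f\|).\label{eq:T}
\end{gather}
\end{Lemme}

\begin{proof}
Write $M=M(f)$ and $T=T^W(f)$. By \eqref{eq:markov}, given $\cF$, the variable $\langle f,\phi\rangle$ is Gaussian with mean $\mathrm{sign}(\phi_o)M$ and variance $\langle f,g^Wf\rangle-T$. Hence $\E^W[|\phi_o|M]=\E^W[\phi_o\langle f,\phi\rangle]$ and $\E^W[M]=\E^W[\mathrm{sign}(\phi_o)\langle f,\phi\rangle]=\sqrt{2/\pi}\,m$, which gives \eqref{eq:mean}. In the same way, and by the Cameron--Martin formula,
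\[
\E^W\big[e^{-aM-a^2T/2}1_{\phi_o>0}\big]=\E^W\big[e^{-a\langle f,\phi\rangle-a^2\langle f,g^Wf\rangle/2}1_{\phi_o>0}\big]=\P^W\big(\phi_o>a\,g^Wf(o)\big),
\]
and \eqref{eq:CM} follows by symmetry. As $M\ge0$, we get $\E^W[1-e^{-a^2T/2}]\le\sqrt{2/\pi}\,am$. Take $a=\sqrt{2/t}$ and use $1-e^{-s}\ge(1-e^{-1})(1\wedge s)$ to find $\E^W[t\wedge T]\le2m\sqrt t$ for all $t>0$. Since $T\le\|f\|^2$, the choice $t=1\wedge\|f\|^2$ gives \eqref{eq:T}.
\end{proof}

The following comparison is the main step towards Theorem~\ref{T:suff}.

\begin{Prop}\label{P:compare}
Fix a cover, and define $\psi_W$ as in \eqref{eq:adm}. For every $\cF$-measurable $F$ with values in $[0,1]$,
\begin{equation}\label{eq:compare}
\E[F]\le2\,\E^{2W}[F]+\frac{8\,g^W(W\psi_W)(o)}{\sqrt{g^W(o,o)}}.
\end{equation}
\end{Prop}

\begin{proof}
Consider the matrices $B=W^{1/2}gW^{1/2}$ and $B'=W^{1/2}g_OW^{1/2}$, indexed by the support of $W$. By \eqref{eq:markov}, the density of $\P^{tW}$ with respect to $\P$ on $\cF$ is
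\[
D_t=\Big(\frac{\det(1+tB)}{\det(1+tB')}\Big)^{1/2}\exp\Big(-\frac t2\langle W,\phi^21_\cC\rangle\Big).
\]
The field cancels from the ratio $D_2/D_1^2$. To compute this ratio, let
\[
H=B(1+B)^{-1}=W^{1/2}g^WW^{1/2},\qquad H'=B'(1+B')^{-1}=W^{1/2}g_O^WW^{1/2},
\]
where we used the resolvent identity. Since $(1+2B)(1+B)^{-2}=1-H^2$, and likewise for $B'$,
\[
D_2=D_1^2e^{-\Gamma},\quad\text{where }\ \Gamma=\tfrac12\big(\Psi(H)-\Psi(H')\big),\quad\Psi(H)=-\log\det(1-H^2).
\]
This gives the exact formula
\begin{equation}\label{eq:hellinger}
\E\big[(1-\sqrt{D_2})^2\big]=2-2\,\E\big[D_1e^{-\Gamma/2}\big]=2\,\E^W\big[1-e^{-\Gamma/2}\big].
\end{equation}

The function $\Psi(H)=-\log\det(1-H)-\log\det(1+H)$ is convex on symmetric matrices with spectrum in $(-1,1)$, and its gradient is $2H(1-H^2)^{-1}$. In the order of quadratic forms, $H(1-H^2)^{-1}\le H(1-H)^{-1}=B$ and $H-H'\ge0$. Using this, then \eqref{eq:rankone} and \eqref{eq:cover}, we get
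\[
\Gamma\le\mathrm{Tr}\big(B(H-H')\big)=\sum_j\|Wr_j\|^2\le\sum_{i,j}\langle Wr_j,k_i\rangle^2=\sum_iT^W(Wk_i).
\]
By \eqref{eq:T}, the right-hand side of \eqref{eq:hellinger} is therefore at most
\[
2\sum_i\E^W\big[1\wedge T^W(Wk_i)\big]\le4\sum_i\frac{g^W(Wk_i)(o)}{\sqrt{g^W(o,o)}}\big(1\wedge\|Wk_i\|\big)=\frac{4\,g^W(W\psi_W)(o)}{\sqrt{g^W(o,o)}}.
\]
It remains to integrate the inequality $F\le2FD_2+2(1-\sqrt{D_2})^2$.
\end{proof}

We next express \eqref{Law} through the variables $M(f)$. Define on $G$
\[
f_n(x)=\lambda_xP_x(\cS,\ Z_j\notin U_n\text{ for all }j\ge1)\,1_{x\in U_n}.
\]
Decomposing at the last visit to $U_n$ gives $gf_n(z)=P_z(\cS,\ X\text{ visits }U_n)$ for $z\in\tG$.

\begin{Lemme}\label{L:law}
Condition \eqref{Law} holds if and only if $M_o(f_n)\to0$ in $\P$-probability for every $o\in\tG$.
\end{Lemme}

\begin{proof}
We first account for the killing. If $\kappa_x>0$, let $I_x$ be the cable at $x$ through whose open end $X$ can be killed, and let $\mathcal K_x$ be the event that this happens. Pick points $y_{x,n}\in I_x$ converging to the open end. Let $f_{x,n}$ be the point mass of size $P_y(\mathcal K_x)/g(y,y)$ at $y=y_{x,n}$. Then $gf_{x,n}(z)=P_z(\mathcal K_x,\ X\text{ visits }y_{x,n})\le P_z(\mathcal K_x)$, with equality for large $n$. Hence
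\[
\bar f_n\stackrel{\text{def.}}{=}f_n+\sum_{x\in U_n:\,\kappa_x>0}f_{x,n}\quad\text{satisfies $g\bar f_n\le1$, and $g\bar f_n\to1$ pointwise on $\tG$.}
\]
On $I_x$ the field is a Brownian bridge ending at $0$, so its zeros accumulate at the open end. Thus a.s.\ $M(f_{x,n})=0$ for large $n$. Also $\E[M(f_{x,n})]\le P_o(\mathcal K_x)/\sqrt{g(o,o)}$ by \eqref{eq:mean}, and this is summable in $x$. It follows that $M(\bar f_n)-M(f_n)\to0$ in probability.

Next, we claim that $T^0(\bar f_n)\to\capa(\overline\cC)$. Let $K\subset\overline\cC$ be compact and connected, with equilibrium measure $e_K$. Let $\mu_n$ be the hitting distribution of $K$ for $X$ started from the measure $\bar f_n$. Then $g\mu_n=g\bar f_n$ and $ge_K=1$ on $K$, and $\langle\bar f_n,(g-g_{K^c})\bar f_n\rangle=\|\mu_n\|^2$. By the Cauchy--Schwarz inequality on the left, and since $g\bar f_n\le1$,
\[
\frac{\langle e_K,g\bar f_n\rangle^2}{\capa(K)}\le\|\mu_n\|^2\le\langle\mu_n,ge_K\rangle=\langle e_K,g\bar f_n\rangle\le\capa(K).
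\]
The left-hand side tends to $\capa(K)$. The supremum of $\|\mu_n\|^2$ over $K$ is $T^0(\bar f_n)$, and that of $\capa(K)$ is $\capa(\overline\cC)$. The claim follows.

Now apply \eqref{eq:CM} with $W=0$ and $f=\bar f_n$, and let $n\to\infty$. For every $a>0$,
\[
\E\big[e^{-a^2\capa(\overline\cC)/2}\big]-\P(|\phi_o|\ge a)=\lim_n\E\Big[e^{-a^2\capa(\overline\cC)/2}\big(1-e^{-aM(f_n)}\big)\Big].
\]
Since $\capa(\overline\cC)<\infty$ a.s., the limit vanishes if and only if $M(f_n)\to0$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{T:suff}}\label{s:suff}

\begin{proof}[Proof of item 1)]
Let $v$, $V$ and $(k_i)$ satisfy \eqref{eq:adm}. Passing from $\G$ to $\G_n$ decreases $\sP$ and $g$, so the restrictions of these functions to $U_n$ satisfy \eqref{eq:cover} and \eqref{eq:adm} on $\G_n$. It also increases $\capa_v$ on subsets of $U_n$. By \eqref{eq:approx} and monotone convergence, we may thus assume that $G$ is finite.

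Suppose first that $V(o)>\lambda_o$, and let $a_i=k_i(o)/\sqrt{g(o,o)}$. Then $\sum_ia_i^2\ge1$ by \eqref{eq:cover}, and $\|Vk_i\|\ge V(o)g(o,o)a_i\ge a_i$. Hence
\[
v(o)\ge\sqrt{g(o,o)}\sum_ia_i(1\wedge a_i)\ge\sqrt{g(o,o)}\ge\lambda_o^{-1/2},
\]
and \eqref{eq:upper} is trivial.

Suppose now that $V(o)\le\lambda_o$, and let $W=2V$. Then $g^W(o,o)\ge g^{2W}(o,o)\ge1/(5\lambda_o)$. We apply \eqref{eq:compare} to $F=1\wedge\capa_v(K)$, where $K=\cC\cap G$. Let $L=\lambda(1-\sP)$, so that $g^W=(L+W)^{-1}$ on $G$. By \eqref{eq:adm} we have $(L+W)v\ge Vv$, hence $g^W(Vv)\le v$, and also $\psi_W\le2\psi_V\le2v$. Therefore
\[
g^W(W\psi_W)(o)\le4v(o).
\]
To bound $\E^{2W}[F]$, let $f=(L+2W)v$. Then $f\ge0$ and $v=g^{2W}f$. The function $w=(g^{2W}-g^{2W}_{K^c})f$ equals $v$ on $K$, and $(L+2W)w=0$ on $G\setminus K$. So
\[
\capa_v(K)\le\cE(w)\le\langle w,(L+2W)w\rangle=\langle v,(L+2W)w\rangle=\langle f,w\rangle\le T^{2W}(f).
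\]
By \eqref{eq:T}, $\E^{2W}[F]\le2v(o)\sqrt{5\lambda_o}$. Altogether $\E[F]\le(4+32)\sqrt{5\lambda_o}\,v(o)\le81\sqrt{\lambda_o}\,v(o)$.
\end{proof}

\begin{proof}[Proof of item 2)]
Let $V$ and $(k_i)$ be as in \eqref{Div*}, and fix $o\in\tG$. For $\eps\in(0,1)$ and finite $U\subset G$, let $W=\eps V1_U$. Then $\psi_W\le\eps$, so $g^W(W\psi_W)\le\eps$. Both $g^W(o,o)$ and $g^{2W}(o,o)$ are at least $g^{2V}(o,o)>0$. By \eqref{eq:compare} and \eqref{eq:mean},
\begin{equation}\label{eq:Mn}
\E\big[1\wedge M(f_n)\big]\le\frac{2\,g^{2W}f_n(o)+8\eps}{\sqrt{g^{2V}(o,o)}}.
\end{equation}
Let $x\in G$. As soon as $U\cup\{x\}\subset U_n$, formula \eqref{eq:FK} and a decomposition at the last visit to $U_n$ give
\[
g^{2W}f_n(x)=E_x\Big[1_\cS\prod_{j\ge0}\Big(1+\frac{2\eps V(Z_j)1_U(Z_j)}{\lambda_{Z_j}}\Big)^{-1}\Big].
\]
This does not depend on $n$, and tends to $0$ as $U\nearrow G$ by \eqref{Div*}. Since $f_n$ is supported on $G$, $g^{2W}f_n(o)$ is at most the largest value of $g^{2W}f_n$ at a vertex of the cable containing $o$. In \eqref{eq:Mn}, let $n\to\infty$, then $U\nearrow G$, then $\eps\to0$. We find that $M(f_n)\to0$ in probability, and Lemma~\ref{L:law} gives \eqref{Law}.
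\end{proof}

\section{Proof of Theorem~\ref{T:nec}}\label{s:nec}

Both items follow from one inequality. Let $c_0=\sqrt{\pi/2}$, so that $c_0\E[|\phi_x|]=\sqrt{g(x,x)}$.

\begin{Prop}\label{P:super}
Let $f:G\to[0,\infty)$ have finite support. For $x\in G$, set $\Theta_x=1-e^{-M_x(f)}$ and $w(x)=c_0\E[|\phi_x|\Theta_x]$. Then, on $G$,
\begin{equation}\label{eq:super}
w\ge\frac{s}{1+\sqrt\lambda\,s},\qquad\text{where }s=\sP w+c_0f/\lambda.
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:approx} and monotone convergence, we may assume that $G$ is finite. Fix $x\in G$. We first prove the identity
\begin{equation}\label{eq:laplacian}
\lambda_x\E\big[|\phi_x|\Theta_x\big]=f(x)\E[1-\Theta_x]+\sum_y\lambda_{x,y}\E\big[|\phi_y|\Theta_y\big(1-\Theta_x1_{y\notin\cC_x}\big)\big].
\end{equation}
Call an edge $\{y,z\}$ open if $\phi$ has no zero on it. Given the field on $G$, edges are open independently with probabilities $(1-e^{-2\lambda_{y,z}\phi_y\phi_z})_+$. Summing over the signs, as in \cite{LW1}, one finds that the values $t_y=|\phi_y|$ and the set of open edges have joint density proportional to
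\[
2^{\#\text{clusters}}\prod_ye^{-\lambda_yt_y^2/2}\prod_{\{y,z\}\text{ open}}2\sinh(\lambda_{y,z}t_yt_z)\prod_{\{y,z\}\text{ closed}}e^{-\lambda_{y,z}t_yt_z}.
\]
Condition on $(t_y)_{y\ne x}$ and on the states of the edges not containing $x$. These edges split $G\setminus\{x\}$ into clusters $A_j$. Put
\[
b_j=\sum_{y\in A_j}\lambda_{x,y}t_y,\qquad\eps_j=1-\exp\Big(-\sum_{y\in A_j}f(y)t_y\Big).
\]
Let $t=t_x$. The states of the edges from $x$ to $A_j$ have total weight $2\sinh(tb_j)$ if at least one is open. They have weight $2e^{-tb_j}$ if none is, counting the extra cluster. So $t$ has conditional density proportional to $p(t)=e^{-\lambda_xt^2/2}\prod_j\cosh(tb_j)$ on $(0,\infty)$, and given $t$, the $A_j$ are joined to $x$ independently with probabilities $\tau_j=\tanh(tb_j)$. The conditional mean of $1-\Theta_x$ given $t$ is thus
\[
q(t)=e^{-f(x)t}\prod_j(1-\tau_j\eps_j).
\]
Let $q_j$ be this expression with the $j$-th factor omitted. Then
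\[
-p'/p=\lambda_xt-\sum_jb_j\tau_j,\qquad-q'=f(x)q+\sum_jb_j(1-\tau_j^2)\eps_jq_j.
\]
Since $q(0)=1$, integration by parts gives $\int_0^\infty p'(1-q)\,dt=\int_0^\infty pq'\,dt$. As $\tau_j(1-q)+(1-\tau_j^2)\eps_jq_j=\tau_j(1-q_j)+\eps_jq_j$, this reads
\begin{equation}\label{eq:ibp}
\int_0^\infty\lambda_xt(1-q)\,p\,dt=\int_0^\infty\Big(f(x)q+\sum_jb_j\big(\tau_j(1-q_j)+\eps_jq_j\big)\Big)p\,dt.
\end{equation}
For $y\in A_j$, distinguish whether or not $A_j$ is joined to $x$. The conditional mean of $\Theta_y(1-\Theta_x1_{y\notin\cC_x})$ given $t$ is then seen to be
\[
\tau_j\big(1-(1-\eps_j)q_j\big)+(1-\tau_j)\eps_jq_j=\tau_j(1-q_j)+\eps_jq_j.
\]
So \eqref{eq:ibp} is the conditional version of \eqref{eq:laplacian}, which is now proved.

The variables $|\phi_y|$ and $\Theta_y$ are increasing functions of the loop soup. On $\{y\notin\cC_x\}$, they are a.s.\ computed from the loops in $\tG\setminus\overline{\cC_x}$, which given $\cF_x$ form a soup in that set. As $\Theta_x$ is $\cF_x$-measurable,
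\[
\E\big[|\phi_y|\Theta_y\Theta_x1_{y\notin\cC_x}\big]\le\E\big[|\phi_y|\Theta_y\big]\,\E[\Theta_x].
\]
Inserting this in \eqref{eq:laplacian} yields $w(x)\ge(1-\E[\Theta_x])s(x)$. The FKG inequality for Poisson processes gives $w(x)\ge\sqrt{g(x,x)}\,\E[\Theta_x]$, hence $\E[\Theta_x]\le\sqrt{\lambda_x}\,w(x)$. These two bounds imply \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nec}]
1) Apply Proposition~\ref{P:super} to $f=n1_{A\cap U_n}$. The right-hand side of \eqref{eq:super} increases with $s$, so we may replace $s$ by $\sP w$. Let $n\to\infty$. By \eqref{eq:conj}, the function
\[
\vartheta(x)=c_0\sqrt{\lambda_x}\,\E\big[|\phi_x|1_{x\leftrightarrow A}\big]
\]
satisfies $\vartheta\ge J\vartheta/(1+J\vartheta)$. On $A$ it equals $\sqrt{\lambda_xg(x,x)}\ge1$. Hence $\vartheta\ge\vartheta_A$, and \eqref{eq:lower} follows from \eqref{eq:sizebias}, since $3c_0^2\le5$.

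2) Let $w_n$ and $s_n$ correspond to $f=f_n$. By \eqref{eq:mean}, $w_n\le c_0gf_n$, and so
\[
s_n\le c_0(\sP gf_n+f_n/\lambda)=c_0gf_n\le c_0.
\]
Thus \eqref{eq:super} gives $w_n\ge e^{-c_0\sqrt\lambda}(\sP w_n+c_0f_n/\lambda)$. Iterate this inequality and decompose at the last visit to $U_n$. For $o\in U_n$ we get
\[
\frac{w_n(o)}{c_0}\ge\sum_{k\ge0}E_o\Big[\frac{f_n(Z_k)}{\lambda_{Z_k}}\exp\Big(-c_0\sum_{j\le k}\sqrt{\lambda_{Z_j}}\Big)\Big]\ge E_o\Big[1_\cS\exp\Big(-c_0\sum_{j\ge0}\sqrt{\lambda_{Z_j}}\Big)\Big].
\]
Under \eqref{Law}, $w_n(o)\to0$ by Lemma~\ref{L:law} and dominated convergence. The last expectation therefore vanishes for every $o\in G$, which is \eqref{Div}.
\end{proof}

\appendix
\section{Appendix: Proof of Corollary~\ref{C:lattice}}

Constants $c,C$ depend only on $d$ and $\beta$, and $[x]=1+|x|$. The function $[x]^{-\beta}$ is a Muckenhoupt $A_2$ weight on $\R^d$. It thus satisfies the volume doubling and Poincar\'e inequalities \cite{FKS}, and these pass to the weighted lattice by multilinear interpolation. A ball of radius $r\ge1$ around $x$ has weight of order $r^d([x]+r)^{-\beta}$. By \cite{Del}, the heat kernel of the lazy walk at time $n\geq1$ is therefore at most $Cn^{-d/2}([x]+\sqrt n)^\beta e^{-c|x-y|^2/n}$. Summing over $n$ and using $\beta<d-2$, we see that the graph is transient and that
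\begin{equation}\label{eq:green}
g(x,y)\le C([x]+[y])^\beta[x-y]^{2-d}.
\end{equation}

If $\beta>1$, a coordinate axis $A$ has $\capa(A)\le\sum_{x\in A}\lambda_x<\infty$, so \eqref{Cap} fails. If $\beta>4$, then
\[
E_0\Big[\sum_n\sqrt{\lambda_{Z_n}}\Big]=\sum_xg(0,x)\lambda_x^{3/2}\le C\sum_x[x]^{2-d-\beta/2}<\infty,
\]
so \eqref{Div} fails. By Theorem~\ref{T:main} and \eqref{eq:DPR}, it remains to prove \eqref{Cap*} when $\beta\le4$.

\medskip\noindent\emph{The cover.} For $\ell\in\{1,2,4,\dots\}$ and $z\in\ell\Z^d$, let $Q=z+[-2\ell,2\ell]^d$ and
\[
k_{\ell,z}=C\ell^{1-d/2}([z]+\ell)^{\beta/2}1_Q.
\]
Given $x$ and $y$, take the smallest $\ell\ge|x-y|_\infty$ and $z$ with $|x-z|_\infty\le\ell$. Then $g(x,y)\le k_{\ell,z}(x)k_{\ell,z}(y)$ by \eqref{eq:green}, if $C$ is large. So these functions form a cover.

For $x\in Q$ we also have $\sum_{y\in Q}g(x,y)\lambda_y\le C\ell^2$. Indeed, a term with $[y]\ge[x]/2$ is at most $C[x-y]^{2-d}$. The other terms occur only if $[x]\le C\ell$, and they add up to at most $C[x]^2$. Since $\sum_{x\in Q}\lambda_x\le C\ell^d([z]+\ell)^{-\beta}$, it follows that
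\begin{equation}\label{eq:knorm}
\|\lambda k_{\ell,z}\|\le C\ell^2.
\end{equation}

\medskip\noindent\emph{The supersolution.} For large $n$, let $\rho(x)=(n+|x|^2)^{1/2}$, $t=\log(n/\rho)$ and $D=\{\rho\le n-4\}$. Define
\[
u=\begin{cases}t^{-1}+t^{-2}&\text{on }D,\\ \rho^2&\text{off }D,\end{cases}\qquad q=\frac u{\rho^2},\qquad r=\frac{\rho}{\sqrt{1\vee u}}.
\]
On $D$ we have $\rho t\ge3$, by concavity of $\rho\mapsto\rho\log(n/\rho)$, and $r\le\rho(1\wedge t)$. Hence $q\le1\le r$ everywhere, with equalities off $D$. If $x\in D$ and $y\in\R^d$ satisfies $|y-x|\le\frac13\rho(x)(1\wedge t(x))$, then $\rho(y)/\rho(x)$ and $t(y)/t(x)$ lie in $[\frac12,\frac32]$. This applies in particular when $|y-x|\le1$. If such a point $y$ lies outside $D$, then $t(x)\le C/n$, and so $q(x)\ge c$. Consequently, for all $x$,
\begin{equation}\label{eq:regular}
q(y)\le Cq(x)\quad\text{whenever }|y-x|\le r(x)/3.
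\end{equation}

We claim that $\sP u-u\le Cqu$. If $x$ or one of its neighbors lies outside $D$, then $q(x)\ge c$ and $\sP u(x)\le C\rho(x)^2\le Cq(x)u(x)$. Otherwise we use Taylor's formula. The first two derivatives of $t\mapsto t^{-1}+t^{-2}$ are bounded in absolute value by $C(t^{-1}+t^{-2})^2$, while $|\nabla t|=|x|/\rho^2$ and $|\nabla^2t|\le C/\rho^2$. So $t^{-1}+t^{-2}$ has gradient at most $C|x|q(x)u(x)$ at $x$, and Hessian at most $Cq(x)u(x)$ within distance $1$ of $x$. The mean displacement of one step of the walk from $x$ has length at most $C/[x]$, and the claim follows. Thus the first inequality of \eqref{eq:adm} holds for every positive multiple of $u$, with $V=C\lambda q$.

\medskip\noindent\emph{Admissibility.} Let $\eta=(d-2-\beta)/2>0$. Fix $x$, and evaluate $u,\rho,q,r$ at $x$. For each $\ell$, at most $5^d$ of the $k_{\ell,z}$ are non-zero at $x$, and they are bounded by $C\ell^{1-d/2}(\rho+\ell)^{\beta/2}$. If $\ell\le cr$, they satisfy $\|Vk_{\ell,z}\|\le Cq\ell^2$, by \eqref{eq:knorm} and \eqref{eq:regular}. As $\beta\le4$ and $r\leq\rho$, these scales contribute to $\psi_V(x)$ at most
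\[
Cq\rho^{\beta/2}\sum_{\ell\le\rho}\ell^{2-\beta/2}\ell^{-\eta}\le Cq\rho^2=Cu.
\]
If $\ell>cr$, then $\rho+\ell\le C\ell\rho/r$, so these scales contribute at most $C(\rho/r)^{\beta/2}r^{-\eta}$. When $u\ge1$, this is at most $Cu^{\beta/4}\le Cu$. When $u<1$, we have $r=\rho\ge\sqrt n$, and it is at most $Cn^{-\eta/2}\le C/\log n\le Cu$. Hence $v=C_1u$ is admissible for every large enough constant $C_1$, uniformly in $n$.

Every infinite $A\subset\Z^d$ contains a point $x\notin D$. By \eqref{eq:green}, for $C_1$ large,
\[
\capa_v(A)\ge v(x)^2/g(x,x)\ge cC_1^2\rho(x)^{4-\beta}\ge1.
\]
Finally, $v(o)\to0$ as $n\to\infty$ for each fixed $o$. This proves \eqref{Cap*}.\qed

\end{document}
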